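\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\dy{\mathcal{D}}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\supp{\operatorname{supp}}
\def\Lip{\operatorname{Lip}}

\begin{document}

\title[Odd kernels and the Wolff energy]
{A short proof of the Jaye--Nazarov theorem on Calder\'on--Zygmund operators of non-integer dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaye and Nazarov showed that the Wolff energy decides whether all odd Calder\'on--Zygmund kernels of a given non-integer dimension define bounded operators in $L^2(\mu)$, for $\mu$ non-atomic. We give an elementary proof of both implications, which uses no selection of cubes, no compactness argument, and no $T(1)$-theorem.
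\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\geq1$ be an integer, and let $0<s<d$. By a \emph{CZ kernel} we mean a smooth odd function $K:\R^d\setminus\{0\}\to\R$ with
$$|K(z)|\leq|z|^{-s}\quad\text{and}\quad|\nabla K(z)|\leq|z|^{-s-1}.$$
(It does not matter below whether smooth means $C^\infty$, $C^1$, or locally Lipschitz.) Given a locally finite Borel measure $\mu$, the statement that \emph{all Calder\'on--Zygmund operators (CZOs) are bounded in $L^2(\mu)$} means that, for some $\Lambda>0$,
\begin{equation}\label{CZO}
\int_{\R^d}\Bigl|\int_{|x-y|\geq\eps}K(x-y)f(y)\,d\mu(y)\Bigr|^2d\mu(x)\leq\Lambda\|f\|_{L^2(\mu)}^2
\end{equation}
whenever $K$ is a CZ kernel, $\eps>0$, and $f\in L^2(\mu)$.

This note contains a new proof of the following result from \cite{JN}.

\begin{thm}[Jaye--Nazarov]\label{main}
Suppose that $s\notin\Z$, and that $\mu$ is a locally finite Borel measure without atoms. In order that all CZOs be bounded in $L^2(\mu)$, it is necessary and sufficient that, for some $\Lambda'>0$ and all cubes $Q\subset\R^d$,
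\begin{equation}\label{wolff}
\mathcal{W}_2(\mu,Q):=\int_Q\int_0^\infty\Bigl(\frac{\mu(Q\cap B(x,r))}{r^s}\Bigr)^2\frac{dr}{r}\,d\mu(x)\leq\Lambda'\mu(Q).
\end{equation}
\end{thm}

The Wolff energy condition (\ref{wolff}) entered the subject through the work of Mateu, Prat and Verdera \cite{MPV}. They proved that for $s<1$ it characterizes the boundedness of a single operator, the Riesz transform with kernel $z/|z|^{s+1}$. Jaye, Nazarov, Reguera and Tolsa \cite{JNRT} obtained the same result for $d-1<s<d$. The usual proof that (\ref{wolff}) is sufficient combines the symmetrization of \cite{MPV} with the non-homogeneous $T(1)$-theorem of Nazarov, Treil and Volberg; see \cite[Appendix A]{JN2} and \cite{NTV}.

The proof of necessity in \cite{JN} passes from a square function to a Riesz system, and thins out a lattice of cubes twice, by domination from above and from below. It then blows up a sequence of putative counterexamples, proves a weak density estimate for the limit measure, and classifies all possible limits. Jaye, Nazarov and Tolsa \cite{JNT} later showed, by a more involved argument of the same type, that radial multiples of the Riesz kernel are enough, and they also treated integer $s$. We do not recover those extensions. A blow-up is also at the heart of the related square function estimate of Chousionis, Prat and Tolsa \cite{CPT}.

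Here necessity follows from one inequality, valid for every measure (Proposition \ref{three}). It says that the Wolff energy at a given scale is at most a quarter of the energy at a much smaller scale, plus a quarter of the energy at a much larger scale, plus a square function term. Upon integrating over the scales, the first two terms are absorbed. To prove the inequality, we look at the points of a ball about which $\mu$ is almost symmetric. If they carry much of the mass and lie near an $\lfloor s\rfloor$-plane, then the density is large at a small scale. If they lie near no such plane, then reflections in them spread the mass of the ball over a lattice of rank $\lfloor s\rfloor+1$, and the density is large at a large scale.

Several of the ideas are borrowed. The use of random signs to produce a square function, and of odd kernels to detect local symmetry, is due to David and Semmes \cite{DS}, who also work with quantitatively affinely independent points. Iterated reflections, and the alternative between the dimensions $\lfloor s\rfloor$ and $\lfloor s\rfloor+1$, are applied to the exactly symmetric limit measure in \cite[Sections 8--10]{JN}. Our observation is that boundedly many approximate reflections do the job, with no doubling hypothesis, so that one may work with $\mu$ itself and with all balls at once.

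We also give direct proofs of the two facts that \cite{JN} quotes from the literature: the growth condition (Section \ref{growthsec}) and the sufficiency of (\ref{wolff}) (Section \ref{suffsec}). Beyond basic real analysis, the only result taken for granted is the dyadic Carleson embedding theorem, and it is needed only for sufficiency.

\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item The letters $C$ and $c$ stand for positive constants, not necessarily the same at each occurrence, that depend only on $d$, $s$, and any parameters shown in parentheses.
\item Measures are non-negative, Borel, and locally finite. Balls $B(x,r)$ are open.
\item Cubes are products of intervals $[a_i,a_i+\ell)$, and $\ell(Q)$ is the side-length of $Q$. By monotone approximation, open or closed cubes give the same condition (\ref{wolff}).
\item The densities of balls and cubes are $D_\mu(x,r)=\mu(B(x,r))/r^s$ and $D_\mu(Q)=\mu(Q)/\ell(Q)^s$. The \emph{energy at scale $r$} is
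$$W_\mu(r)=\int_{\R^d}D_\mu(x,r)^2\,d\mu(x).$$
\item A set is $\delta$-separated if any two of its points are at least $\delta$ apart.
\item We fix an even $C^\infty$ function $\eta:\R^d\to[0,1]$ that equals $1$ on $B(0,\frac14)$ and vanishes outside $B(0,\frac12)$, and we put $\varphi=\eta/\int\eta$.
\end{itemize}

\subsection{A reduction}
Call a measure \emph{good} if it is finite, has no atoms, and satisfies (\ref{CZO}) with $\Lambda=1$. The inequality (\ref{CZO}) survives the restriction of $\mu$ to a Borel set, and multiplying $\mu$ by $t>0$ multiplies both $\Lambda$ and $\Lambda'$ by $t^2$. The necessity of (\ref{wolff}) will therefore follow once we show that
\begin{equation}\label{goal}
\int_0^\infty W_\mu(r)\,\frac{dr}{r}\leq C\mu(\R^d)\quad\text{for every good measure }\mu.
\end{equation}

If $\mu$ is good and $K$ is a \emph{bounded} CZ kernel, then we may take $f=1$ in (\ref{CZO}) and let $\eps\to0$. By dominated convergence,
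\begin{equation}\label{test}
\int_{\R^d}|K*\mu|^2\,d\mu\leq\mu(\R^d).
\end{equation}

\subsection{The growth of a good measure}\label{growthsec}
The next lemma is due to David \cite[Part III, Proposition 1.4]{Dav}. We prove it by a three-point symmetrization in the manner of Melnikov \cite{Mel} and \cite{MPV}. This is the only place where the absence of atoms matters.

\begin{lem}\label{growth}
If $\mu$ is good, then $\mu(B)\leq Cr^s$ for every ball $B$ of radius $r$.
\end{lem}

\begin{proof}
After division by a constant, each component of $r^{-s}\eta(\frac{z}{8r})\frac{z}{|z|}$ is a bounded CZ kernel. Applying (\ref{test}) to the restriction of $\mu$ to $B$ gives
$$J:=\int_B\Bigl|\int_B\frac{x-y}{|x-y|}\,d\mu(y)\Bigr|^2d\mu(x)\leq Cr^{2s}\mu(B).$$
Since $\mu$ has no atoms, almost every triple $(x,y,z)\in B^3$ consists of distinct points. These form a possibly degenerate triangle, with angles $\alpha,\beta,\gamma\geq0$ at $x,y,z$ adding up to $\pi$. Expanding the square shows that $J$ is the integral of $\cos\alpha$ over $B^3$, and by symmetry it is also the integral of $\cos\beta$ and of $\cos\gamma$. But
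$$\cos\alpha+\cos\beta+\cos\gamma=1+4\sin\tfrac\alpha2\sin\tfrac\beta2\sin\tfrac\gamma2\geq1.$$
Hence $\mu(B)^3\leq3J\leq Cr^{2s}\mu(B)$.
\end{proof}

\section{From odd kernels to approximate symmetry}

For a measure $\mu$ and $r>0$, consider the smoothed density
$$u_r(x)=\frac1{r^s}\int_{\R^d}\varphi\Bigl(\frac{x-y}{r}\Bigr)d\mu(y).$$
Given $A>1$, we define the \emph{asymmetry} of $\mu$ about $x$ at scale $r$ by
$$\sigma_\mu^A(x,r)=\int_{B(0,A)}|u_r(x+rh)-u_r(x-rh)|\,dh.$$
It is controlled by the random sign argument of \cite{DS}, which is also the first step in \cite{JN}.

\begin{lem}\label{square}
If $\mu$ is good, then
$$\int_0^\infty\int_{\R^d}\sigma_\mu^A(x,r)^2\,d\mu(x)\,\frac{dr}{r}\leq C(A)\mu(\R^d).$$
\end{lem}

\begin{proof}
Fix $h\in B(0,A)$, and put $\psi_r(z)=r^{-s}[\varphi(\frac zr+h)-\varphi(\frac zr-h)]$. This function is odd, and
$$\psi_r*\mu(x)=u_r(x+rh)-u_r(x-rh).$$
It is supported in $B(0,(A+1)r)$, with $|\psi_r|\leq Cr^{-s}$ and $|\nabla\psi_r|\leq Cr^{-s-1}$. Summing geometric series, we find that for any $t\in[1,2)$, any $k_0\in\mathbb{N}$, and any choice of signs, the function $\sum_{|k|\leq k_0}\pm\psi_{2^kt}$ is $C(A)$ times a bounded CZ kernel. Apply (\ref{test}) and average over the signs. The cross terms cancel, which leaves
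$$\sum_{|k|\leq k_0}\int_{\R^d}|\psi_{2^kt}*\mu|^2\,d\mu\leq C(A)\mu(\R^d).$$
Letting $k_0\to\infty$ and integrating against $dt/t$ over $[1,2)$, we get
$$\int_0^\infty\int_{\R^d}|u_r(x+rh)-u_r(x-rh)|^2\,d\mu(x)\,\frac{dr}{r}\leq C(A)\mu(\R^d).$$
It remains to integrate over $h\in B(0,A)$ and use the Cauchy--Schwarz inequality.
\end{proof}

\section{The three-scale inequality}

The asymmetry at one scale cannot control the energy at that scale, since the Hausdorff measure on a $k$-plane is symmetric about every point of the plane. In this example, however, the density is a multiple of $r^{k-s}$. It is much larger at small scales if $k<s$, and much larger at large scales if $k>s$. Allowing for these two possibilities turns out to be enough.

\begin{prop}\label{three}
Let $s\notin\Z$. There are $\delta\in(0,1)$ and $A>1$, depending only on $d$ and $s$, such that for every measure $\mu$ and every $r>0$,
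\begin{equation}\label{threeineq}
W_\mu(r/2)\leq\frac14W_\mu(\delta r)+\frac14W_\mu(Ar)+C\int_{\R^d}\sigma_\mu^A(x,r)^2\,d\mu(x).
\end{equation}
\end{prop}

Before proving the proposition, let us deduce (\ref{goal}) from it. Let $\mu$ be good, and for $\tau>0$ set
$$I(\tau)=\int_\tau^\infty W_\mu(r)\,\frac{dr}{r}.$$
This is a non-increasing function of $\tau$, and it is finite because $W_\mu(r)\leq\mu(\R^d)^3r^{-2s}$. Lemma \ref{growth} gives $W_\mu(r)\leq C\mu(\R^d)$, so
$$I(\delta\tau)\leq I(\tau)+C\log(1/\delta)\,\mu(\R^d).$$
Integrating (\ref{threeineq}) against $dr/r$ over $(\tau,\infty)$ and using Lemma \ref{square}, we obtain
$$I(\tau)\leq I(\tau/2)\leq\tfrac14I(\delta\tau)+\tfrac14I(A\tau)+C\mu(\R^d)\leq\tfrac12I(\tau)+C\mu(\R^d).$$
Thus $I(\tau)\leq C\mu(\R^d)$, and (\ref{goal}) follows on letting $\tau\to0$.

\section{Reflections}

The composition of two point reflections is a translation. For this reason, $k+1$ approximate centres of symmetry in general position force at least $k$-dimensional growth.

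\begin{lem}\label{reflect}
Let $k\in\{1,\dots,d\}$, $\delta\in(0,1)$, and $A=10dN$, where $N$ is a positive integer. Suppose that $\mu(B(0,1))=1$, and that the points $x_0,\dots,x_k\in B(0,1)$ have the following properties:
\begin{enumerate}
\item $\sigma_\mu^A(x_i,1)\leq1/A$ for $0\leq i\leq k$;
\item for $1\leq i\leq k$, the distance from $x_i$ to the affine hull of $x_0,\dots,x_{i-1}$ is at least $\delta$.
\end{enumerate}
Then $\mu(B(x_0,A))\geq c_0\delta^dA^k$, where $c_0>0$ depends only on $d$.
\end{lem}

\begin{proof}
Let $\nu$ be the measure with density $u_1=\varphi*\mu$. Since $\varphi$ is a probability density supported in the unit ball,
\begin{equation}\label{smooth}
\nu(B(0,2))\geq1\quad\text{and}\quad\nu(B(x_0,A-1))\leq\mu(B(x_0,A)).
\end{equation}
By property (1), every Borel set $E\subset B(x_i,A)$ satisfies
\begin{equation}\label{onerefl}
|\nu(E)-\nu(2x_i-E)|\leq\int_{E-x_i}|u_1(x_i+h)-u_1(x_i-h)|\,dh\leq\frac1A.
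\end{equation}

Put $v_i=2(x_i-x_0)$, and consider the set
$$P=\bigl\{m_1v_1+\dots+m_kv_k:\ m_i\in\{0,\dots,N-1\}\bigr\}.$$
Let $p\in P$. Then $|p|\leq4dN\leq A-6$, so $B(p,2)\subset B(x_0,A-1)$. Reflection in $x_0$ takes $B(p,2)$ to the ball $B(2x_0-p,2)\subset B(x_i,A)$, and reflection in $x_i$ takes the latter ball to $B(p+v_i,2)$. Two applications of (\ref{onerefl}) therefore give
$$\nu(B(p+v_i,2))\geq\nu(B(p,2))-\frac2A.$$
Every point of $P$ can be reached from $0$ by at most $dN$ such steps within $P$. Hence
$$\nu(B(p,2))\geq1-\frac{2dN}{A}=\frac45\quad\text{for every }p\in P.$$

Now take two different coefficient vectors $(m_1,\dots,m_k)$, and let $i$ be the last index at which they differ. By property (2), the distance between the corresponding points of $P$ is at least
$$\dist\bigl(v_i,\operatorname{span}(v_1,\dots,v_{i-1})\bigr)\geq2\delta.$$
So $P$ is a $2\delta$-separated set of $N^k$ points. By comparing volumes, no point of $\R^d$ lies in more than $(3/\delta)^d$ of the balls $B(p,2)$, $p\in P$. Consequently,
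$$\tfrac45N^k\leq\sum_{p\in P}\nu(B(p,2))\leq(3/\delta)^d\,\nu(B(x_0,A-1)),$$
and (\ref{smooth}) finishes the proof.
\end{proof}

\section{The proof of the three-scale inequality}

The hypothesis $s\notin\Z$ is used in the following lemma and nowhere else.

\begin{lem}\label{half}
Let $s\notin\Z$ and $M\geq1$. There are $\delta\in(0,1)$ and $A>1$, depending only on $d$, $s$ and $M$, with the following property. For any measure $\mu$ and any ball $B=B(z,r)$, with density $D=D_\mu(z,r)$, the set $G$ of points $x\in B$ at which
$$D_\mu(x,\delta r)\leq MD,\qquad D_\mu(x,Ar)\leq MD,\quad\text{and}\quad\sigma_\mu^A(x,r)\leq\frac DA$$
has measure $\mu(G)\leq\frac12\mu(B)$.
\end{lem}

\begin{proof}
Put $n=\lfloor s\rfloor$, so that $n<s<n+1\leq d$. By comparing volumes, a $\delta$-separated subset of $B(0,1)$ lying within distance $\delta$ of an affine $n$-plane has at most $C_0\delta^{-n}$ points, where $C_0$ depends only on $d$. Choose first $\delta$ small, and then $A=10dN$ large, so that
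$$C_0M\delta^{s-n}\leq\tfrac12\quad\text{and}\quad c_0\delta^dA^{n+1-s}>M.$$

We may suppose that $\mu(B)>0$. Replacing $\mu$ by $\mu(z+r\,\cdot\,)/\mu(B)$ divides densities and asymmetries, at corresponding points and scales, by $D$. We may therefore assume that $B=B(0,1)$ and $\mu(B)=D=1$.

We claim that $G$ lies within distance $\delta$ of some $n$-plane. If not, then we can successively pick $x_0,\dots,x_{n+1}\in G$, each at distance at least $\delta$ from the affine hull of its predecessors. Lemma \ref{reflect}, with $k=n+1$, gives $D_\mu(x_0,A)\geq c_0\delta^dA^{n+1-s}>M$. This is impossible, as $x_0\in G$.

It follows that a maximal $\delta$-separated subset of $G$ has at most $C_0\delta^{-n}$ points. The balls of radius $\delta$ centred at these points cover $G$, and each has measure at most $M\delta^s$. Thus $\mu(G)\leq C_0M\delta^{s-n}\leq\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
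Put $C_1=2\cdot4^s\cdot5^d$ and $M=2\sqrt{C_1}$, and take $\delta$ and $A$ from Lemma \ref{half}. Fix $r>0$, and set
$$F(x)=\frac{D_\mu(x,\delta r)^2+D_\mu(x,Ar)^2}{M^2}+A^2\sigma_\mu^A(x,r)^2.$$
In the notation of that lemma, $F\geq D^2$ on $B\setminus G$. Hence
$$D_\mu(z,r)^2\mu(B(z,r))\leq2\int_{B(z,r)}F\,d\mu\quad\text{for every }z\in\R^d.$$
Let $(z_j)_j$ be a maximal $\frac r2$-separated subset of $\R^d$. The balls $B(z_j,\frac r2)$ cover $\R^d$, and no point lies in more than $5^d$ of the balls $B(z_j,r)$. For $x\in B(z_j,\frac r2)$ we have $D_\mu(x,\frac r2)\leq2^sD_\mu(z_j,r)$. Therefore
$$W_\mu(r/2)\leq4^s\sum_jD_\mu(z_j,r)^2\mu(B(z_j,r))\leq C_1\int_{\R^d}F\,d\mu.$$
Since $C_1/M^2=\frac14$, this is (\ref{threeineq}).
\end{proof}

The necessity of (\ref{wolff}) in Theorem \ref{main} is now proved.

\section{From the Wolff energy back to CZOs}\label{suffsec}

In this section $s\in(0,d)$ is arbitrary, and $\mu$ satisfies (\ref{wolff}). We normalize $\mu$ so that $\Lambda'=1$, and write $\|\cdot\|$ for the norm in $L^2(\mu)$. We shall bound a dyadic model of a CZO, and then average over translations of the lattice. Averaging over lattices is a familiar device, see \cite{NTV,Pet,Vag}. The estimate for the numbers $b_Q$ below is a dyadic counterpart of the Riesz system inequality in \cite[Appendix B]{JN2}.

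\subsection{A dyadic model}
Let $\dy$ be any translate of the standard dyadic lattice, and let $\dy_k$ consist of its cubes of side-length $2^k$. We discard cubes of measure zero, and write $\langle f\rangle_Q$ for the $\mu$-average of $f$ over $Q$.

Suppose that $Q,R\in\dy$ and $x\in Q\subset R$. For $\diam Q<r<2\diam Q$, we have $D_\mu(Q)\leq C\mu(R\cap B(x,r))/r^s$. For different cubes $Q$ containing $x$, these ranges of $r$ are disjoint. So (\ref{wolff}) yields
\begin{equation}\label{packing}
\sum_{Q\in\dy:\,Q\subset R}D_\mu(Q)^2\mu(Q)\leq C\mathcal{W}_2(\mu,R)\leq C\mu(R).
\end{equation}
The term $Q=R$ shows that $D_\mu(R)\leq C$, and so
\begin{equation}\label{growth2}
\mu(B(x,r))\leq Cr^s\quad\text{for all }x\in\R^d\text{ and }r>0.
\end{equation}

The dyadic Carleson embedding theorem (see, for instance, \cite[Chapter 5]{Tol}) states that, for any measure $\mu$, if numbers $\lambda_Q\geq0$ satisfy $\sum_{Q\subset R}\lambda_Q\leq\mu(R)$ for all $R\in\dy$, then $\sum_Q\lambda_Q\langle|f|\rangle_Q^2\leq C\|f\|^2$ for all $f\in L^2(\mu)$. In view of (\ref{packing}), it gives
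\begin{equation}\label{aQ}
\sum_{Q\in\dy}a_Q(f)^2\leq C\|f\|^2,\quad\text{where }a_Q(f)=D_\mu(Q)\mu(Q)^{1/2}\langle|f|\rangle_Q.
\end{equation}

\begin{lem}\label{model}
For $k\in\Z$, let $H_k$ be an odd function on $\R^d$ with Lipschitz constant $\|H_k\|_{\Lip}\leq2^{-k(s+1)}$. For $Q\in\dy_k$, put
$$T_Q(f,g)=\int_Q\int_QH_k(x-y)f(y)g(x)\,d\mu(y)\,d\mu(x).$$
Then $\sum_{Q\in\dy}|T_Q(f,g)|\leq C\|f\|\|g\|$ for all continuous compactly supported functions $f$ and $g$.
\end{lem}

\begin{proof}
Let $E_jf=\sum_{Q\in\dy_j}\langle f\rangle_Q\chi_Q$ and $\Delta_jf=E_{j-1}f-E_jf$. The operators $\Delta_j$ are mutually orthogonal projections, so $\sum_j\|\Delta_jf\|^2\leq\|f\|^2$. For $Q\in\dy_k$, set
$$b_Q(f)=\sum_{j\leq k}2^{j-k}\|\chi_Q\Delta_jf\|.$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{bQ}
\sum_{Q\in\dy}b_Q(f)^2\leq2\sum_k\sum_{j\leq k}2^{j-k}\|\Delta_jf\|^2\leq4\|f\|^2.
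\end{equation}

Fix $Q\in\dy_k$. On $Q$ we have $f-\langle f\rangle_Q=\sum_{j\leq k}\Delta_jf$, with uniform convergence outside a $\mu$-null set. Each $\Delta_jf$ has mean zero on every cube of $\dy_j$. Hence, for any Lipschitz function $\psi$,
\begin{align*}
\Bigl|\int_Q(f-\langle f\rangle_Q)\psi\,d\mu\Bigr|&\leq\sum_{j\leq k}\sqrt d\,2^j\|\psi\|_{\Lip}\int_Q|\Delta_jf|\,d\mu\\
&\leq\sqrt d\,2^k\|\psi\|_{\Lip}\,\mu(Q)^{1/2}b_Q(f).
\end{align*}
The function $\psi(y)=\int_QH_k(x-y)g(x)\,d\mu(x)$ satisfies $2^k\|\psi\|_{\Lip}\leq D_\mu(Q)\langle|g|\rangle_Q$. Thus
$$|T_Q(f-\langle f\rangle_Q,g)|\leq\sqrt d\,b_Q(f)a_Q(g),$$
and this bound is valid for every bounded $g$, in particular for constants.

Since $H_k$ is odd, the form $T_Q$ is antisymmetric, and $T_Q(1,1)=0$. It follows that
$$T_Q(f,g)=T_Q(f-\langle f\rangle_Q,g)-T_Q(g-\langle g\rangle_Q,\langle f\rangle_Q),$$
whence
$$|T_Q(f,g)|\leq\sqrt d\,\bigl[b_Q(f)a_Q(g)+b_Q(g)a_Q(f)\bigr].$$
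Now sum over $Q$, using the Cauchy--Schwarz inequality, (\ref{aQ}) and (\ref{bQ}).
\end{proof}

\subsection{Averaging over lattices}
Fix a CZ kernel $K$, a number $\eps>0$, and continuous compactly supported functions $f$ and $g$. For $k\in\Z$, put
$$K_k(z)=K(z)\bigl[\eta(2^{-k}z)-\eta(2^{1-k}z)\bigr],\qquad w_k(z)=\prod_{i=1}^d\bigl(1-2^{-k}|z_i|\bigr)_+.$$
The function $K_k$ is odd and vanishes unless $2^{k-3}\leq|z|\leq2^{k-1}$, so $|K_k|\leq C2^{-ks}$ and $\|K_k\|_{\Lip}\leq C2^{-k(s+1)}$. The function $w_k$ is even, has Lipschitz constant at most $C2^{-k}$, and is at least $2^{-d}$ on the support of $K_k$. Therefore $H_k=K_k/\max(w_k,2^{-d})$ is odd, and
$$K_k=w_kH_k,\qquad\|H_k\|_{\Lip}\leq C2^{-k(s+1)}.$$

Choose integers $k_0<k_1$ such that $\eps\leq2^{k_0-2}<2\eps$, and such that $|x-y|<2^{k_1-2}$ for all $x\in\supp g$ and $y\in\supp f$. Let $\dy$ be the standard lattice translated by a random vector, uniformly distributed in $[0,2^{k_1})^d$. For $k\leq k_1$, the probability that two given points $x$ and $y$ lie in the same cube of side-length $2^k$ is exactly $w_k(x-y)$. So, with $\widetilde K=\sum_{k_0<k\leq k_1}K_k$, Lemma \ref{model} gives
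\begin{align*}
\Bigl|\iint\widetilde K(x-y)f(y)g(x)\,d\mu(y)\,d\mu(x)\Bigr|&=\Bigl|\mathbb{E}\sum_{k_0<k\leq k_1}\sum_{Q\in\dy_k}T_Q(f,g)\Bigr|\\
&\leq C\|f\|\|g\|.
\end{align*}

For $|z|<2^{k_1-2}$, the sum telescopes to $\widetilde K(z)=K(z)[1-\eta(2^{-k_0}z)]$. This differs from $K(z)\chi_{\{|z|\geq\eps\}}$ by at most $\eps^{-s}\chi_{\{|z|<4\eps\}}$. By (\ref{growth2}) and the Cauchy--Schwarz inequality,
$$\eps^{-s}\iint_{|x-y|<4\eps}|f(y)||g(x)|\,d\mu(y)\,d\mu(x)\leq C\|f\|\|g\|.$$
Adding the last two estimates and taking the supremum over $g$ with $\|g\|\leq1$, we obtain (\ref{CZO}), with $\Lambda=C$, for continuous compactly supported $f$.

Finally, (\ref{growth2}) implies that $\int_{|x-y|\geq\eps}|x-y|^{-2s}\,d\mu(y)\leq C\eps^{-s}$. So for each $x$ the inner integral in (\ref{CZO}) is a continuous functional of $f\in L^2(\mu)$, and Fatou's lemma extends (\ref{CZO}) to all such $f$. This proves sufficiency, and with it Theorem \ref{main}.

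\end{document}
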